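\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\InnDer}{InnDer}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trace}{tr}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title{Right ideals in enveloping algebras of Lie triple systems: a proof by traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, free of roots, weights and case distinctions, of
P\'erez-Izquierdo's theorem: in characteristic zero, the universal enveloping
algebra of a finite--dimensional central simple Lie triple system has no right
ideals other than zero, the augmentation ideal and itself.
\end{abstract}

\section{Introduction}

\emph{Throughout, $F$ is a field of characteristic zero and Lie triple systems
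are finite--dimensional over $F$.}

\bigskip

A Lie triple system (L.t.s.) is the odd part $T$ of a $\mathbb{Z}_2$--graded Lie
algebra, with the product $[a,b,c]=[[a,b],c]$. The standard choice for this Lie
algebra is $L(T)=\InnDer(T)\oplus T$, where $\InnDer(T)$ is spanned by the maps
$D_{a,b}\colon c\mapsto[a,b,c]$ and $[a,b]=D_{a,b}$. We also write
$R_{a,b}\colon c\mapsto[c,a,b]$, so that
\[
R_{a,b}=\ad_b\ad_a|_T\qquad\text{and}\qquad D_{a,b}=R_{b,a}-R_{a,b}.
\]
An ideal of $T$ is a subspace stable under all $R_{a,b}$. The system is simple if
its product is nonzero and its only ideals are $0$ and $T$. It is central simple
if it remains simple over the algebraic closure of $F$. By Lister \cite{L}, $L(T)$
is semisimple when $T$ is simple.

Write $(x,y,z)=(xy)z-x(yz)$. The universal enveloping algebra $U=U(T)$ is the
unital nonassociative algebra generated by the vector space $T$ subject to
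\begin{equation}\label{relations.eq}
ab=ba,\qquad (a,x,y)=-(x,a,y),\qquad [a,b,c]=-2(a,b,c)
\end{equation}
for $a,b,c\in T$ and $x,y\in U$. Let $U_n$ be the span of the products of at most
$n$ elements of $T$, with $U_0=F$ and $U_{-1}=0$. We take two basic facts about
$U$ from \cite{P1,P2}.
\begin{itemize}
\item (Poincar\'e--Birkhoff--Witt) The graded algebra $\bigoplus_n U_n/U_{n-1}$
is the symmetric algebra $S(T)$.
\item There are homomorphisms of unital algebras $\Delta\colon U\to U\otimes U$
and $\epsilon\colon U\to F$ with $\Delta(a)=a\otimes1+1\otimes a$ and
$\epsilon(a)=0$ for $a\in T$.
\end{itemize}
The kernel of $\epsilon$ is the augmentation ideal.

Mostovoy and P\'erez-Izquierdo \cite{MP} conjectured that for simple $T$ there is
no other nonzero proper two--sided ideal. They proved this for ideals of finite
codimension and checked it in several examples. P\'erez-Izquierdo then obtained
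the following stronger statement.

\begin{theorem}[\cite{P3}]\label{main.th}
If $T$ is a central simple L.t.s., then the right ideals of $U(T)$ are $0$,
$\ker\epsilon$ and $U(T)$.
\end{theorem}

Over an algebraically closed field this covers all simple systems. Over other
fields centrality cannot be dropped. If a simple complex system is regarded as a
real one, the natural map $U_{\mathbb R}(T)\to U_{\mathbb C}(T)$ is injective on
$T$ but kills the nonzero elements $a^2+(ia)^2$, $0\ne a\in T$.

The proof in \cite{P3}, the only earlier one known to us, rests on the theorem
that the maps $R_{a,b}$ generate the Lie algebra $\mathfrak{gl}(T)$. That theorem
is proved by highest weight arguments, separately for irreducible and for
reducible $\InnDer(T)$--modules $T$. The problem is then reduced to a
two--dimensional simple subsystem and settled there by computing in a
Poincar\'e--Birkhoff--Witt basis.

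The proof below needs none of these steps. Its main point is that a suitable sum
of associators acts on $U$ as a degree operator. This operator forces each right
ideal to be stable under left multiplication by $T$. It then becomes a sum of
commutators on the quotient, and we take its trace. That the quotient is
finite--dimensional follows from the Nullstellensatz.

We keep from \cite{P3} the idea of obtaining finite codimension from the action of
the $R_{a,b}$ on the associated graded ideal. The statement of
Lemma~\ref{derivation.lem}(ii) is also from \cite{P3}, where it is proved by a
different computation. Lemma~\ref{derivation.lem}(i) and its parity argument are
from \cite{MP}. Lemma~\ref{Casimir.lem} is the classical formula for the Ricci
tensor of a symmetric space, and the last step imitates the usual proof that the
Weyl algebra has no nonzero finite--dimensional modules. All the lemmas are proved
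here.

\section{The proof}

From now on $T$ is central simple. We state three auxiliary results and deduce the
theorem. Their proofs occupy the remaining sections.

Let $L_x$ and $R_x$ be the left and right multiplications by $x\in U$, and let
$\mathcal R$ be the associative algebra generated by all the $R_x$. Right ideals
are the subspaces stable under $\mathcal R$. For $a\in T$ and $x,y\in U$,
(\ref{relations.eq}) gives $[L_a,R_y](x)=-(a,x,y)=(x,a,y)$. Thus
\begin{equation}\label{normalize.eq}
[L_a,R_y]=R_yR_a-R_{ay},\qquad\text{and so}\qquad
[L_a,\mathcal R]\subseteq\mathcal R.
\end{equation}
Extend $R_{a,b}$ from $T$ to $U$ by $R_{a,b}(x)=-2(x,a,b)$. Then
\begin{equation}\label{commutator.eq}
R_{a,b}=-2[L_a,R_b]\in\mathcal R.
\end{equation}

\begin{lemma}\label{derivation.lem}
Let $a,b\in T$.
\begin{enumerate}
\item[(i)] If $x\in U_n$, then $ax-xa\in U_{n-1}$.
\item[(ii)] The map $R_{a,b}$ preserves each $U_n$, and the induced map
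$R^{\gr}_{a,b}$ is a derivation of $S(T)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Casimir.lem}
There are $a_i,b_i\in T$ such that $\sum_i R_{a_i,b_i}$ is the identity on $T$.
\end{lemma}

\begin{proposition}\label{codimension.prop}
A nonzero ideal of $S(T)$ that is stable under all $R^{\gr}_{a,b}$ has finite
codimension.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main.th}]
Put $E=\sum_iR_{a_i,b_i}\in\mathcal R$. By the two lemmas, $E$ induces the
derivation of $S(T)$ that is the identity on $T$, so $(E-n)U_n\subseteq U_{n-1}$.
Hence $E(E-1)\cdots(E-n)$ kills $U_n$, and
\[
U_n=U^{(0)}\oplus\dots\oplus U^{(n)},\qquad\text{where } U^{(k)}=\ker(E-k).
\]
In particular $E(U)$ has codimension one. Since $\epsilon$ kills associators,
$E(U)=\ker\epsilon$.

Let $I$ be a nonzero right ideal. Its leading terms span a nonzero ideal
$I^{\gr}$ of $S(T)$, which is stable under all $R^{\gr}_{a,b}$ by
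(\ref{commutator.eq}). By Proposition~\ref{codimension.prop},
$\dim U/I=\dim S(T)/I^{\gr}$ is finite.

We claim that $aI\subseteq I$ for $a\in T$. As $I$ is stable under $E$, it is
enough to consider $x\in I\cap U^{(n)}$. By (\ref{normalize.eq}),
\[
(E-n)(ax-xa)=[E,L_a](x)-(E-n)R_a(x)\in\mathcal R(x)\subseteq I.
\]
So the class of $ax-xa$ in $U/I$ is killed by $E-n$. By
Lemma~\ref{derivation.lem}(i), this class also lies in the sum of the eigenspaces
for $0,\dots,n-1$. It is therefore zero, and $ax\in I$.

Now the $L_{a_i}$ and the $R_{b_i}$ all act on the finite--dimensional space
$U/I$, so
\[
E=-2\sum_i\,[L_{a_i},R_{b_i}]
\]
has trace zero there. But $E$ is diagonalizable and its eigenvalues are
nonnegative integers. Hence $E$ vanishes on $U/I$, that is,
$I\supseteq E(U)=\ker\epsilon$.
\end{proof}

\section{Proof of Lemma \ref{derivation.lem}}

By (\ref{relations.eq}), the map $-\id$ on $T$ extends to an automorphism $\theta$
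of $U$. It acts on $U_m/U_{m-1}$ as $(-1)^m$, so any $u\in U_m$ with
$\theta(u)=(-1)^{m+1}u$ lies in $U_{m-1}$. Let $x$ be a product of $n$ elements of
$T$. Since $S(T)$ is commutative and associative, $ax-xa\in U_n$ and
$(x,a,b)\in U_{n+1}$. The map $\theta$ multiplies these elements by $(-1)^{n+1}$
and $(-1)^{n+2}$ respectively. Hence $ax-xa\in U_{n-1}$ and $(x,a,b)\in U_n$.

It remains to show that $R^{\gr}_{a,b}$ is a derivation. Call a linear map $d$ a
coderivation if $\Delta d=(d\otimes\id+\id\otimes d)\Delta$. Since $\Delta$ is a
homomorphism and $a,b$ are primitive, $L_a$ and $R_b$ are coderivations. So is
their commutator. Therefore $R^{\gr}_{a,b}$ is a coderivation for the induced
comultiplication of $S(T)$, which is the usual one.

The derivation of $S(T)$ extending $R_{a,b}|_T$ is also a coderivation, as can be
checked on the generators. The difference $d$ of the two is a degree--preserving
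coderivation that kills $F\oplus T$. Suppose that $d$ vanishes in degrees less
than $n$, where $n\ge2$, and let $p$ be homogeneous of degree $n$. Then
$\Delta(dp)=dp\otimes1+1\otimes dp$. Multiplying the two tensor factors gives
$2^n\,dp=2\,dp$, so $dp=0$. By induction, $d=0$. \qed

\section{Proof of Lemma \ref{Casimir.lem}}

Let $K$ be the Killing form of the semisimple algebra $L(T)$. The even and odd
parts are orthogonal, so $K$ is nondegenerate on $T$. For $a,b,x,y\in T$,
\begin{equation}\label{symmetry.eq}
K(R_{a,b}(x),y)=K(x,R_{b,a}(y))=K(R_{x,y}(a),b),
\end{equation}
because by invariance each term equals $K([x,a],[b,y])$. In particular $R_{x,y}$
and $R_{y,x}$ are adjoint on $T$ and have the same trace. The trace of
$\ad_x\ad_y$ on $\InnDer(T)$ equals that of $\ad_y\ad_x$ on $T$. Thus, as noted
in \cite{P3},
\begin{equation}\label{trace.eq}
K(x,y)=\trace_T R_{y,x}+\trace_T R_{x,y}=2\trace_T R_{x,y}.
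\end{equation}
Choose bases $\{a_i\}$ and $\{b_i\}$ of $T$ with $K(a_i,b_j)=2\delta_{ij}$. Then
\[
\sum_iK(R_{a_i,b_i}(x),y)=\sum_iK(R_{x,y}(a_i),b_i)=2\trace_T R_{x,y}=K(x,y)
\]
for all $x,y\in T$, so $\sum_iR_{a_i,b_i}(x)=x$. \qed

\section{Proof of Proposition \ref{codimension.prop}}

Extending scalars, we may assume that $F$ is algebraically closed. The system $T$
stays simple, and this is the only use of centrality. In this section $R_{a,b}$
denotes the operator on $T$.

Part (i) of the next lemma is related to the elementwise tests for orthogonality
of ideals in \cite{BGG}. Part (ii) is the known nondegeneracy of simple systems
(see \cite{GGN}), which we check by the standard computation with sandwich
elements.

\begin{lemma}\label{span.lem}
Let $z\in T$.
\begin{enumerate}
\item[(i)] If $K(z,z)\neq0$, then the vectors $R_{a,b}(z)$, $a,b\in T$, span $T$.
\item[(ii)] If $R_{z,z}=0$, then $z=0$.
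\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in T$ write $Y=\ad_y$ and $Z=\ad_z$, acting on $L(T)$.

(i) Let $y$ be orthogonal to all $R_{a,b}(z)$. By (\ref{symmetry.eq}), $R_{z,y}$
and its adjoint $R_{y,z}$ vanish. Thus $YZ(T)=0$ and $[z,y]=D_{z,y}=0$. Since $Z$
maps $\InnDer(T)$ into $T$, the operator $YZ^2=ZYZ$ vanishes on all of $L(T)$.

Write $L(T)=M_0\oplus M$, where $M_0$ is the generalized null space of $Z$ and $M$
is the sum of the other generalized eigenspaces. Then $[M_0,M]\subseteq M$, and
$M\ne0$ because $\trace Z^2=K(z,z)\neq0$. The centralizer $C$ of $M$ satisfies
$[M_0,C]\subseteq C$ and $[M,C]=0$, so it is an ideal of $L(T)$. As $Z$ is
bijective on $M$ and $YZ^2=0$, we have $y\in C$ and $z\notin C$. By simplicity
$C\cap T=0$, so $y=0$.

(ii) Here $Z^2(T)=0$, whence $Z^3=0$. For any $y\in T$, the equality $[z,[z,y]]=0$
gives
\[
2ZYZ=Z^2Y+YZ^2.
\]
Multiplying by $Z$ on the left and on the right, we find $ZYZ^2=2Z^2YZ=4ZYZ^2$, so
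$ZYZ^2=0$. On $T$ the displayed identity reads $2ZYZ=Z^2Y$, and therefore
$2(YZ)^3=Y(ZYZ^2)Y=0$ on $T$. Thus $R_{z,y}$ is nilpotent, and $K(z,y)=0$ by
(\ref{trace.eq}). Since $y$ is arbitrary, $z=0$.
\end{proof}

Identify $S(T)$ with the polynomial functions on $T$ by $c\mapsto K(c,\cdot\,)$.
By (\ref{symmetry.eq}), the derivation $R^{\gr}_{b,a}$ becomes differentiation
along the vector field $x\mapsto R_{a,b}(x)$. Let $J$ be a nonzero ideal stable
under these derivations, let $V\subseteq T$ be its zero set, and put
$q(x)=K(x,x)$.

First we show that $q$ vanishes on $V$. Suppose that $z\in V$ and $q(z)\ne0$.
Choose $0\ne p\in J$ with the least possible order of vanishing $m\geq1$ at $z$.
By Lemma~\ref{span.lem}(i), the derivative of $p$ in some constant direction
$R_{a,b}(z)$ has order exactly $m-1$ at $z$. This derivative differs from
$R^{\gr}_{b,a}(p)\in J$ by terms of order at least $m$, contrary to the choice of
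$p$.

By the Nullstellensatz, $q^k\in J$ for some $k\ge1$. Let $d=R^{\gr}_{b,a}$. The
element $d^k(q^k)$ of $J$ is congruent to $k!\,(dq)^k$ modulo $q$, so $dq$ also
vanishes on $V$. Thus for $z\in V$ and all $a,b\in T$,
\[
0=(dq)(z)=2K(R_{a,b}(z),z)=2K(R_{z,z}(a),b).
\]
Hence $R_{z,z}=0$, and $z=0$ by Lemma~\ref{span.lem}(ii). So $V\subseteq\{0\}$,
and the Nullstellensatz shows that $J$ has finite codimension. \qed

\end{document}
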